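\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ob}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Object Reachability via Swaps:\\ Matrix Multiplication Time in Paths and a Dichotomy in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Object Reachability}, $n$ agents with strict preferences hold one object each, and two neighbors in a social network may swap their objects if both gain. The question is whether a given agent can obtain a given object. The fastest known algorithms for paths take $O(n^4)$ time. We give a deterministic algorithm that takes $O(n^{\omega+\varepsilon})$ time for every $\varepsilon>0$, where $\omega<2.372$ is the exponent of matrix multiplication. This exponent is optimal under the Simplicial Vertex Hypothesis. We then determine how far tractability extends beyond paths. The problem is NP-complete in trees with three leaves, which answers two questions of Huang and Xiao. More generally, consider a class of trees closed under edge contraction. The problem is polynomial-time solvable in the class if there is a constant $b$ such that each of its trees has at most $b$ internal vertices or has a path that misses at most $b$ vertices. It is NP-complete otherwise.
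\end{abstract}

\section{Introduction}
In the \textsc{Housing Market} of Shapley and Scarf~\cite{SS}, every agent owns one indivisible object and would like to exchange it for a better one. Gourv\`es, Lesca and Wilczynski~\cite{GLW} studied a decentralized version, in which every exchange is a mutually profitable swap between two neighbors in a social network. Its basic decision problem is \textsc{Object Reachability}: can a given object arrive at a given agent?

Gourv\`es et al.\ solved this problem in stars, proved it NP-complete in spiders (trees with at most one vertex of degree above two), and left paths open. Huang and Xiao~\cite{HX} and, independently, Bentert, Chen, Froese and Woeginger~\cite{BCFW} solved paths in $O(n^4)$ time. To our knowledge this is still the best bound. Li, Plaxton and Sinha~\cite{LPS} obtained $O(n^2)$ time in a different model, where the network connects the objects and the agents move. On the negative side, the problem is NP-hard in cliques and generalized caterpillars~\cite{BCFW} and in graphs of maximum degree four~\cite{SW}. Huang and Xiao asked about graphs of maximum degree three and about trees of bounded degree.

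In this paper we determine the exponent for paths, up to a known hypothesis of fine-grained complexity, and we classify all contraction-closed classes of trees. Table~\ref{tab} compares our results with the earlier ones.

\begin{table}[h]
\centering
\caption{\textsc{Object Reachability} under strict preferences}\label{tab}
\smallskip
\begin{tabular}{l|l|l}
\hline
Network & Earlier results & This paper\\
\hline
Paths & $O(n^4)$ \cite{HX,BCFW} & $O(n^{\omega+\varepsilon})$ (Theorem~\ref{thm:path})\\
 & & conditionally optimal (Theorem~\ref{thm:lower})\\
Spiders with three legs & & NP-complete (Theorem~\ref{thm:hard})\\
Brooms & & NP-complete (Theorem~\ref{thm:hard})\\
Spiders with legs of length $\le2$ & & NP-complete (Theorem~\ref{thm:hard})\\
Trees with $b$ internal vertices & P for $b=1$ \cite{GLW} & $n^{b+O(1)}$ (Lemma~\ref{lem:few})\\
Trees: a path plus $b$ vertices & P for $b=0$ \cite{HX,BCFW} & $n^{O(b+1)}$ (Lemma~\ref{lem:near})\\
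\hline
\end{tabular}
\end{table}

Both earlier algorithms for paths guess the last object swapped with the target, observe that each object then has at most two possible destinations, and solve a \textsc{2-Sat} instance. We keep this idea. We also use the observation of~\cite{BCFW} that two objects can be swapped on only one edge, and the resulting notion of the type of an object. The new difficulty is that the \textsc{2-Sat} instances of different guesses can have different variables and clauses, and each can have quadratic size. Solving them one at a time therefore costs cubic time. We encode all of them in a single graph on at most $n$ vertices and solve them together.

Section~\ref{sec:back} gives the background. Section~\ref{sec:path} presents the algorithm for paths, and Section~\ref{sec:hard} proves the lower bounds. Section~\ref{sec:tree} gives the algorithms for trees and the dichotomy (Theorem~\ref{thm:dich}). Section~\ref{sec:con} lists what remains open.

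\section{Background}\label{sec:back}
\subsection{Models and Dynamics}
The agents are $1,\dots,n$, and agent $q$ initially holds object $o_q$. Each agent $q$ has a strict linear order $\succ_q$ on the objects. After $O(n^2)$ preprocessing, any comparison takes constant time. The agents are the vertices of a graph, the \emph{network}. If adjacent agents $u$ and $v$ hold $a$ and $b$, respectively, they may \emph{swap} provided that $b\succ_u a$ and $a\succ_v b$. We call such an exchange \emph{rational}. An \emph{assignment} is a bijection from agents to objects. It is \emph{reachable} if some sequence of swaps produces it.

\begin{ob}\label{ob}
Every agent holds its successive objects in increasing order of preference. Hence no object returns to an agent, and in a tree each object travels along a simple path.
\end{ob}

\subsection{Problems and Tools}
\noindent\textsc{Object Reachability}\\
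\textbf{Instance:} A network, the preferences, an agent $k$ and an object $x\neq o_k$.\\
\textbf{Question:} Does some reachable assignment give $x$ to $k$?
\medskip

The problem is in NP by Observation~\ref{ob}. We call an object $z$ a \emph{price} if some sequence of swaps ends with agent $k$ giving away $z$ and receiving $x$. Thus the answer is yes exactly when there is a price.

Fix $\tau>2$ such that two Boolean $n\times n$ matrices can be multiplied in $O(n^\tau)$ time. Every $\tau>\omega$ will do. It is known that $\omega<2.372$~\cite{ADVXXZ}, and a recent preprint gives $\omega\le9/4$~\cite{OAI}. The transitive closure of an $n$-vertex digraph can also be computed in $O(n^\tau)$ time~\cite{FM}.

\textsc{2-Sat} can be solved in linear time~\cite{APT}. The \emph{implication graph} of a 2-CNF formula has arcs $\neg\lambda\to\mu$ and $\neg\mu\to\lambda$ for each clause $\lambda\vee\mu$. We use the following standard fact.

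\begin{ob}\label{ob:sat}
A satisfiable 2-CNF formula remains satisfiable when all variables in a set $Z$ are set to false if and only if its implication graph has no path from $\neg\xi$ to $\xi'$ with $\xi,\xi'\in Z$.
\end{ob}

Indeed, if there is no such path, the literals reachable from $\{\neg\xi:\xi\in Z\}$ contain no complementary pair. Make them true and copy the other variables from a satisfying assignment.

A vertex of a graph is \emph{simplicial} if its neighbors form a clique. The \emph{Simplicial Vertex Hypothesis}~\cite{DJVW} says that for no $\varepsilon>0$ can a simplicial vertex in an $n$-vertex graph be detected in $O(n^{\omega-\varepsilon})$ time. Reductions from this problem go back to Kratsch and Spinrad~\cite{KS}; see also~\cite{NTV}.

\section{\textsc{Object Reachability} in Paths}\label{sec:path}
Let the agents be numbered from left to right, with $x$ starting to the left of $k$. Since $x$ must only move right, swaps to the left of $x$ never affect a later swap at or to the right of $x$. As in~\cite{HX,BCFW}, we therefore delete the agents to the left of $x$ and assume that $x=o_1$. Put $K=k-1$. The algorithm has three parts.
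\begin{enumerate}
\item We describe a solution by the $K$ objects that are swapped with $x$.
\item We show that the solutions are the $K$-cliques of a $K$-partite graph in which each vertex has at most two neighbors in each earlier part. This graph is built in $O(n^2)$ time.
\item We search for these cliques in $O(\log n)$ stages of geometrically decreasing cost.
\end{enumerate}

\subsection{Basic Properties and Feasible Chains}
The first lemma is stated for a path hanging from a tree, since Section~\ref{sec:hard} needs that form.

\begin{lemma}\label{lem:cross}
Let agents $1,\dots,P$ form a path in a tree, and let only $P$ have neighbors outside the path. Regard objects outside the path as lying to the right of $P$. Consider a sequence of swaps whose last swap gives $x=o_1$ to agent $k\le P$, and let $y_j$ be the object swapped with $x$ on the edge $\{j,j+1\}$.
\begin{enumerate}
\item[(a)] If $i<j$, then $y_i$ is to the left of $y_j$ whenever $y_j$ is on the path.
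\item[(b)] Let $r\le P$. Suppose that $o_r\notin\{y_1,\dots,y_K\}$ never leaves the path and that $y_j$ starts to its right. Then $o_r$ moves right in a swap with $y_j$ on the edge $\{e,e+1\}$, where
\[e=r+|\{i<j: y_i\text{ starts to the right of }r\}|.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Each $y_j$ moves left once, so on the path it only moves left, and it never leaves the path. Two objects that only move left are never swapped with each other, so they keep their order. When $y_j$ is swapped with $x$, the object $y_i$ is already to the left of both. This proves (a).

At the end, the objects to the left of $x$ are exactly $y_1,\dots,y_K$. So $o_r$ ends to the right of $y_j$, the two are swapped, and $o_r$ only moves right. An object swapped with $o_r$ earlier only moves left and is to the left of $y_j$, so it stays there. It is therefore some $y_i$ with $i<j$ that starts to the right of $r$. Conversely, by (a), every such $y_i$ has passed $o_r$ before $y_j$ does. Counting the moves of $o_r$ gives $e$.
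\end{proof}

For the rest of this section we write $r$ for the object $o_r$. We say that $(r,y)$ \emph{passes at} $e$ if $e<n$, $y\succ_e r$ and $r\succ_{e+1}y$.

\begin{definition}
A \emph{chain} is a sequence $1<y_1<\dots<y_K\le n$. For an object $r$ that is not a member of the chain, let $h(r)=|\{i:y_i<r\}|$. The chain is \emph{feasible} if $(r,y_j)$ passes at $r+j-1-h(r)$ for every $j$ and every non-member $r<y_j$.
\end{definition}

\begin{lemma}\label{lem:chain}
An object is a price if and only if it is the last member of a feasible chain.
\end{lemma}
\begin{proof}
Necessity is Lemma~\ref{lem:cross} with $P=n$. For sufficiency, in round $j=1,\dots,K$ move $y_j$ to agent $j$. By induction, before round $j$ the agents $1,\dots,j-1$ hold $y_1,\dots,y_{j-1}$, the object $y_j$ has not moved, and each non-member $r<y_j$ is held by agent $r+j-1-h(r)$. So all swaps of the round are rational. The last swap of round $K$ gives $x$ to agent $k$ in return for $y_K$.
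\end{proof}

We call this the \emph{canonical sequence} of the chain.

\subsection{Characterization of Feasible Chains}
The \emph{type} $t(y)$ of an object $y$ is the largest $q<\min(y,k)$ with $y\succ_q x$. If there is no such $q$, then $y$ has no type. In particular, $x$ has no type.

For an object $y$ with a type, we define $u_y(1),\dots,u_y(y-1)$ in this order. The only \emph{candidate} for $r=1$ is $0$. The candidates for $r>1$ are $t(r-1)$ and $u_y(r-1)$, as far as they are defined. Let $u_y(r)$ be the largest candidate $h<t(y)$ such that $(r,y)$ passes at $r+t(y)-1-h$. If there is none, $u_y(r)$ is undefined. By induction, every candidate for $r$ is at most $r-1$.

\begin{lemma}\label{lem:u}
In a feasible chain, $t(y_j)=j$, and $u_{y_j}(r)=h(r)$ for every non-member $r<y_j$.
\end{lemma}
\begin{proof}
Consider the canonical sequence and put $y=y_j$. Agent $j$ gives $x$ for $y$, while each agent $q$ with $j<q<\min(y,k)$ holds $y$ before $x$. Hence $t(y)=j$.

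We use induction on $r$. The value $h(r)$ is a candidate: it equals $0$ if $r=1$, it equals $t(r-1)$ if $r-1$ is a member, and it equals $u_y(r-1)$ otherwise. Moreover $h(r)<j$, and $(r,y)$ passes at $e=r+j-1-h(r)$. Let $h'$ be a candidate with $h(r)<h'<j$, and put $e'=r+j-1-h'$. Then $\max(r,j)\le e'<e$. So agent $e'+1$ holds $r$ on its way from agent $r$ to agent $e$, and later holds $y$ on its way from agent $e$ to agent $j$. Thus $y\succ_{e'+1}r$, and $(r,y)$ does not pass at $e'$.
\end{proof}

Add a symbol $0$ with $t(0)=0$. For an object $w$ with a type, call a pair $(a,b)$ \emph{$w$-good} if
\[a<b\le w,\qquad t(b)=t(a)+1,\qquad u_w(r)=t(a)\ \text{ for all }a<r<b.\]

\begin{definition}
\emph{Links} are defined in increasing order of $b$. A pair $(a,b)$ is a link if it is $b$-good and $a$ can be reached from $0$ by a possibly empty path of $b$-good links. A \emph{$w$-route} is a path of $w$-good links from $0$ to $w$.
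\end{definition}

Every link $(a,b)$ is the last arc of a $b$-route, and the $i$th object on a route has type $i$. If $r<w$ is not on a given $w$-route, then $u_w(r)$ is the number of objects on that route that are smaller than $r$.

\begin{lemma}\label{lem:route}
(a) For each $w$ and $i$, at most two objects of type $i$ lie on $w$-routes. In particular, at most two links end in $w$.

(b) If $(a,b)$ is a link and each of $a$ and $b$ lies on some $w$-route, then $(a,b)$ is $w$-good.
\end{lemma}
\begin{proof}
(a) Suppose that $a<a'<a''$ are three such objects. The route through $a$ gives $u_w(a')\ge i$, and the route through $a''$ gives $u_w(a')\le i-1$, a contradiction.

(b) Put $i=t(a)$, and let $(c,b)$ be an arc of a $w$-route. If $c\le a$, we are done. So let $a<c<b$, and let $(a,b')$ be an arc of a $w$-route. We have $b'\ne c$, since $t(b')=i+1$ and $t(c)=i$. If $b'<c$, then the link $(a,b)$ gives $u_b(b')=i$, whereas a $b$-route ending with $(c,b)$ gives $u_b(b')\le i-1$. Hence $b'>c$. Every $r$ with $a<r<b$ now satisfies $a<r<b'$ or $c<r<b$, so $u_w(r)=i$.
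\end{proof}

Let $D_j$ be the set of objects $w$ of type $j$ for which a $w$-route exists. Let $H$ be the graph with parts $D_1,\dots,D_K$ in which $y\in D_i$ and $w\in D_j$, for $i<j$, are adjacent if $y$ lies on a $w$-route. A \emph{$j$-clique} is a clique with one vertex in each of $D_1,\dots,D_j$.

\begin{lemma}\label{lem:H}
Each vertex of $H$ has at most two neighbors in each earlier part. The $K$-cliques of $H$ are exactly the feasible chains. The graph $H$ can be built in $O(n^2)$ time.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:route}(a). Put $y_0=0$. In a feasible chain, $(y_{i-1},y_i)$ is $y_j$-good for all $i\le j$ by Lemma~\ref{lem:u}. By induction these pairs are links. So $y_0,\dots,y_j$ is a $y_j$-route for every $j$, and the chain is a clique.

Conversely, let $y_1,\dots,y_K$ be a $K$-clique. Since $y_{i-1}$ lies on a $y_i$-route and has type $i-1$, the pair $(y_{i-1},y_i)$ is a link. Hence the clique is a chain. For $i\le j$ this link is $y_j$-good by Lemma~\ref{lem:route}(b). So $u_{y_j}(r)=h(r)$ for all non-members $r<y_j$. By the definition of $u_{y_j}$, the chain is feasible.

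To build $H$, process the objects $w$ in increasing order. In $O(n)$ time compute $t(w)$, $u_w$, and the maximal intervals on which $u_w$ is constant. After that, $w$-goodness of a pair is tested in constant time. There are at most $2n$ links. A forward search from $0$ finds the links ending in $w$, and a backward search from $w$ then finds the objects on $w$-routes. Both searches take $O(n)$ time.
\end{proof}

\subsection{Computing Cliques}
For $v\in D_j$, let $W_v$ be the set of neighbors of $v$ in later parts. By Lemma~\ref{lem:H},
\begin{equation}\label{eq:sum}
\sum_{v\in D_j}|W_v|\le2n\qquad\text{for every }j.
\end{equation}
Call $S\subseteq W_v$ \emph{$v$-extendable} if some $j$-clique containing $v$ has all its vertices adjacent to all vertices of $S$. No adjacency within $S$ is required. Let $M_v$ be the Boolean matrix indexed by $W_v\times W_v$ in which $M_v(w,w')=1$ if and only if $\{w,w'\}$ is $v$-extendable. Here $w=w'$ is allowed.

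The next lemma is the familiar majority argument for \textsc{2-Sat}; compare~\cite{JCC}.

\begin{lemma}\label{lem:helly}
A nonempty set $S\subseteq W_v$ is $v$-extendable if and only if $M_v(w,w')=1$ for all $w,w'\in S$.
\end{lemma}
\begin{proof}
Only sufficiency for $|S|\ge3$ needs proof. Choose distinct $s_1,s_2,s_3\in S$ and, by induction, a $j$-clique $X_i$ that witnesses $S\setminus\{s_i\}$ for $i=1,2,3$. All three cliques contain $v$, so in each part at least two of them use the same vertex. Let $X$ consist of these majority vertices. Any two vertices of $X$ lie in a common $X_i$, so $X$ is a $j$-clique containing $v$. Each $s\in S$ is adjacent to all vertices of at least two of the $X_i$, and each vertex of $X$ lies in one of these two.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $i<j<K$ and $L=j-i$. Given $M_a$ for all $a\in D_i$, we can compute $M_v$ for all $v\in D_j$ in time $O(|D_j|L^\tau+n^2L^{\tau-2})$.
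\end{lemma}
\begin{proof}
Fix $v\in D_j$ and one of its at most two neighbors $a\in D_i$. We find all pairs $w,w'\in W_v\cap W_a$ that are witnessed by a $j$-clique containing both $a$ and $v$. The union of the results over the choices of $a$ gives $M_v$.

Let $U$ consist of $v$ and the common neighbors of $a$ and $v$ in $D_{i+1},\dots,D_{j-1}$. Then $U\subseteq W_a$, and $U$ has at most two vertices in each part. The required $j$-clique exists if and only if there is a clique $X\subseteq U$, with one vertex in each of $D_{i+1},\dots,D_j$, such that all vertices of $X$ are adjacent to $w$ and $w'$, and $X\cup\{w,w'\}$ is $a$-extendable. By Lemma~\ref{lem:helly}, the last condition is a condition on pairs.

Form a 2-CNF formula $\Phi$ with a variable $\xi_u$ for each $u\in U$. For each of $D_{i+1},\dots,D_j$, add the disjunction of its variables. Add $\neg\xi_u\vee\neg\xi_{u'}$ whenever $M_a(u,u')=0$, including the case $u=u'$, and whenever $u,u'$ are nonadjacent vertices of different parts. If $\Phi$ is unsatisfiable, then $a$ contributes no pair. Otherwise, for $w\in W_v\cap W_a$ and $u\in U$, put $C(w,u)=1$ if $w$ and $u$ are nonadjacent or $M_a(u,w)=0$. A pair $w,w'$ is contributed if and only if $M_a(w,w')=1$ and $\Phi$ remains satisfiable when all $\xi_u$ with $C(w,u)=1$ or $C(w',u)=1$ are set to false.

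Put $Q(u,u')=1$ if the implication graph of $\Phi$ has a path from $\neg\xi_u$ to $\xi_{u'}$, and compute the Boolean product $R=CQC^{\mathsf T}$. By Observation~\ref{ob:sat}, the satisfiability condition holds exactly when $R$ vanishes on $\{w,w'\}\times\{w,w'\}$.

Since $|U|\le2L$, computing $Q$ takes $O(L^\tau)$ time. Cutting the matrices into $L\times L$ blocks, we compute $R$ in time
\[O\big((1+|W_v|/L)^2L^\tau\big)=O\big(L^\tau+|W_v|^2L^{\tau-2}\big).\]
This bound covers the other steps as well. Now sum over $v$ and use~\eqref{eq:sum}.
\end{proof}

\subsection{The Whole Algorithm}
\begin{enumerate}
\item Build $H$. If $K=1$, return $D_1$.
\item Put $i=1$, and let $M_v$ be the all-one matrix for each $v\in D_1$.
\item While $d=K-1-i$ is positive, do the following. Choose $j$ with $i+\lceil d/2\rceil\le j\le K-1$ that minimizes $|D_j|$, apply Lemma~\ref{lem:jump} to $i$ and $j$, and put $i=j$.
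\item Return all $z\in D_K$ that have a neighbor $v\in D_{K-1}$ with $M_v(z,z)=1$.
\end{enumerate}

The output is the set of vertices of $D_K$ that lie in $K$-cliques. By Lemmas~\ref{lem:chain} and~\ref{lem:H}, it is the set of prices.

Steps 1, 2 and 4 take $O(n^2)$ time. In Step~3 there are at least $d/2$ choices for $j$, and the parts are disjoint. Hence $|D_j|\le2n/d$. As $j-i\le d\le n$, the iteration takes time
\[O(nd^{\tau-1}+n^2d^{\tau-2})=O(n^2d^{\tau-2}).\]
Each iteration at least halves $d$, and $\tau>2$, so the total is $O(n^\tau)$. Given a price $z$, one \textsc{2-Sat} instance on the neighbors of $z$ yields a feasible chain, and thus a sequence of swaps, in $O(n^2)$ further time.

\begin{theorem}\label{thm:path}
For every $\varepsilon>0$, \textsc{Object Reachability} in paths can be solved deterministically in $O(n^{\omega+\varepsilon})$ time. Within the same time one can list all prices and, in a yes-instance, find a sequence of swaps that gives $x$ to $k$.
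\end{theorem}

\section{Hardness in Paths and Spiders}\label{sec:hard}
A \emph{spider} consists of paths, its \emph{legs}, that share one end. A \emph{broom} is a spider in which all legs but one have length one. Three of our four reductions use the same gadget.

\subsection{The Selection Gadget}
Let $m,M\ge1$ and $P=2m+1+M$. Take a path of agents $1,\dots,P$ in which agent $1$ holds $x$. For $i\le m$, the two initial objects of agents $2i$ and $2i+1$ form \emph{block} $i$. Define the \emph{rank} $\rho$ by $\rho(x)=1$, by $\rho(r)=i+1$ for $r$ in block $i$, and by $\rho(o_p)=p-m$ for $2m+1<p\le P$.

There are disjoint sets of objects $L_1,\dots,L_K$, called \emph{slots}. For $i\le m$, the slot $L_i$ is block $i$. The target agent is $k=K+1$. We use two settings.
\begin{enumerate}
\item[(A)] The path is the whole network, $K=m+1$, and $L_K=\{o_{2m+2},\dots,o_P\}$.
\item[(B)] The network is a tree in which the path is attached by one edge, from $P$ to a \emph{hub}. Here $K=m+M$, and the objects in $L_{m+1},\dots,L_K$ start outside the path.
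\end{enumerate}

We are also given a set of \emph{forbidden pairs} $(r,y)$, with $r$ in some block $i$ and $y$ in some slot $L_j$ with $j\ge i+2$. For each $i$ and $j$, at most one object of block $i$ has forbidden partners in $L_j$. A selection $y_1\in L_1,\dots,y_K\in L_K$ is \emph{good} if there is no forbidden pair $(r,y_j)$ with $r$ unselected.

Agent $q\le P$ assigns \emph{stages} to objects. An object $r$ that starts to the left of $q$ has stage $q-\rho(r)+1$. An object of $L_j$ that starts to the right of $q$ has stage $j$, provided that $j\le q$. The agent prefers to $o_q$ exactly the objects that have a stage, and it prefers higher stages to lower ones. Within a stage, it prefers an object $y$ from the right to an object $r$ from the left if and only if $(r,y)$ is not forbidden.

Such an order exists. The objects from the left in one stage have equal rank, so there are at most two of them, and at most one of them, say $r$, has forbidden partners in that stage. From worst to best, list the other one, the forbidden partners of $r$, then $r$, and then the rest.

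In setting (B), let $d_0$ be the initial object of the hub, and let $d_c=o_{P+1-c}$ for $1\le c\le M$. We require that the hub ranks all block objects below $d_0$ and prefers $d_c$ to all objects of $L_{m+c}$. We also require that the outside can \emph{supply} any choice of $y_{m+1},\dots,y_K$. This means that for $c=1,\dots,M$ in turn, starting with $d_{c-1}$ at the hub, swaps outside the path can bring $y_{m+c}$ to the hub, where it is then replaced by $d_c$.

\begin{lemma}\label{lem:gadget}
In both settings, the prices are exactly the last members of the good selections.
\end{lemma}
\begin{proof}
Given a good selection, move $y_j$ to agent $j$ in round $j=1,\dots,K$. As in Lemma~\ref{lem:chain}, every object $r$ that $y_j$ must pass on the path is unselected, and before round $j$ it is held by agent $e=\rho(r)+j-1$. Agent $e$ agrees to the swap: $y_j$ has stage $j$, the object $r$ is its initial object or has stage $j$, and $(r,y_j)$ is not forbidden. Agent $e+1\le P$ agrees as well: $r$ has stage $j+1$, and $y_j$ is its initial object or has stage $j$. In setting (B), round $j=m+c$ begins with the supply of $y_j$. Agent $P$ then holds the object of rank $P-j+1$, which is $d_c$, so the hub agrees too.

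Conversely, let a sequence of swaps end by giving $x$ to $k$, and define $y_j$ as in Lemma~\ref{lem:cross}. The object $y_j$ starts to the right of agent $j$, who prefers it to $x$. For this agent, $x$ has stage $j$, or it is the initial object and $j=1$. Hence $y_j\in L_j$. Let $r$ be the unselected object of block $i$, and let $j\ge i+2$. The object $r$ never leaves the path. By Lemma~\ref{lem:cross}(b), agent $i+j$ gives $r$ for $y_j$; this holds for both possible starting positions of $r$. Since $i+j>2i+1$, both objects have stage $j$ for this agent. So $(r,y_j)$ is not forbidden.
\end{proof}

\subsection{A Lower Bound in Paths}
Let $G$ be a graph on $\{1,\dots,\nu\}$, and let $S_1,\dots,S_\nu$ be sets of its vertices. Use setting (A) with $m=2\nu$, $M=\nu$ and $L_K=\{z_1,\dots,z_\nu\}$. Write $v^0$ and $v^1$ for the objects of block $2v-1$. The even blocks only serve as spacers. Forbid $(u^0,v^1)$ for every edge $uv$ with $u<v$, and forbid $(v^1,z_s)$ for every $v\in S_s$.

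For a selection that ends with $z_s$, let $I$ be the set of vertices $v$ for which $v^1$ is selected. The selection is good if and only if $I$ is independent in $G$ and $S_s\subseteq I$. By Lemma~\ref{lem:gadget}, $z_s$ is a price if and only if $S_s$ is independent. The instance has $5\nu+1$ agents and is built in $O(\nu^2)$ time.

Now let $\Gamma$ be a graph on $\{1,\dots,\nu\}$, and let $S_s$ be the neighborhood of $s$ in $\Gamma$. If $G$ is the complement of $\Gamma$, then there is a price if and only if $\Gamma$ has a simplicial vertex. If $G=\Gamma$, then all $z_s$ are prices if and only if $\Gamma$ has no triangle. We have proved the following.

\begin{theorem}\label{thm:lower}
Let $c\ge2$. An $O(n^c)$-time algorithm for \textsc{Object Reachability} in paths yields an $O(n^c)$-time algorithm for detecting a simplicial vertex. Hence $c\ge\omega$ under the Simplicial Vertex Hypothesis. Likewise, listing all prices in paths in $O(n^c)$ time yields triangle detection in $O(n^c)$ time.
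\end{theorem}

\subsection{NP-hardness in Spiders}
We reduce from \textsc{3-Sat} with $\nu$ variables and $M$ clauses, each on three distinct variables. Use setting (B) with $m=2\nu$, and again write $v^0,v^1$ for the objects of block $2v-1$. The slot $L_{m+c}$ has three objects, one for each literal of clause $c$. Forbid $(v^\beta,y)$ if giving variable $v$ the value $\beta$ falsifies the literal of $y$. Read the unselected object of block $2v-1$ as the value of $v$. A selection is then good if and only if all selected literals are true. By Lemma~\ref{lem:gadget}, it only remains to build an outside that supplies every choice.

\begin{lemma}\label{lem:broom}
\textsc{Object Reachability} is NP-hard in brooms and in spiders with three legs.
\end{lemma}
\begin{proof}
In both constructions the hub ranks
\[d_0\prec L_{m+1}\prec d_1\prec L_{m+2}\prec\dots\prec L_{m+M}\prec d_M,\]
with all objects that are not mentioned placed below $d_0$.

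For a broom, attach $3M$ leaves to the hub, one holding each literal object. A leaf that holds an object of $L_{m+c}$ ranks $d_{c-1}$ first. Then a single swap supplies any object of $L_{m+c}$.

For three legs, attach two paths $A$ and $B$ of $2M$ agents each, numbered outward from the hub. Agents $2c-1$ and $2c$ hold the \emph{$c$th pair} of their leg, which is $\alpha_c,\alpha'_c$ in $A$ and $\beta_c,\beta'_c$ in $B$. Let $L_{m+c}=\{\beta_c,\beta'_c,\alpha'_c\}$. The object $\alpha_c$ is auxiliary, and the hub ranks
\[d_{c-1}\prec\alpha_c\prec\beta_c\prec\beta'_c\prec\alpha'_c\prec d_c.\]
To \emph{fetch} an object means to move it along its leg to the hub. In phase $c$ we supply $\beta_c$ or $\beta'_c$ by fetching first $\alpha_c$ and then the desired object. We supply $\alpha'_c$ by fetching first $\beta_c$ and then $\alpha'_c$. The hub gains in each of its swaps.

In phase $c$ each leg delivers one object of its $c$th pair. It takes in one object, which is $d_{c-1}$ or belongs to the $c$th pair of the other leg. By induction, the following holds after phase $c$, whatever the choices were. For $i\le c$, the object taken in during phase $i$ is at agent $c-i+1$, and the undelivered object of the $i$th pair is at agent $c+i$. The agents beyond $2c$ have not swapped.

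Accordingly, let agent $q$ of a leg assign
\begin{itemize}
\item time $2c$ to the objects of its leg's $c$th pair that start beyond $q$;
\item time $2(q-i)+1$ to the objects of its leg's $i$th pair that start before $q$;
\item time $2(q+i-1)+1$ to $d_{i-1}$ and to the $i$th pair of the other leg.
\end{itemize}
The agent prefers these objects to its initial one and prefers later times, with ties broken arbitrarily. In phase $c$ it receives at most one object of time $2c$ and then at most one object of time $2c+1$, and nothing else. So all swaps are rational.
\end{proof}

The last reduction views the center of a star as walking in a digraph, as in~\cite{GLW}.

\begin{lemma}\label{lem:short}
\textsc{Object Reachability} is NP-hard in spiders whose legs have length at most two.
\end{lemma}
\begin{proof}
Given the formula, take objects $s_0,\dots,s_\nu,x$, and two objects $f_\lambda,g_\lambda$ for each occurrence $\lambda$ of a literal. We form an acyclic digraph on the objects. For each of the two literals of variable $v$, add a path from $s_{v-1}$ to $s_v$ through the objects $f_\lambda$ of all occurrences of that literal. Let $G_c$ be the set of the $g_\lambda$ with $\lambda$ in clause $c$. Add all arcs from each set to the next in the sequence $\{s_\nu\},G_1,\dots,G_M,\{x\}$. Let $\mathrm{In}(o)$ be the set of in-neighbors of $o$, and write $\mathrm{In}(f_\lambda)=\{p_\lambda\}$.

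The target agent is the center. It holds $s_0$ and ranks the objects in a topological order, later objects being better. Each $o\in\{s_1,\dots,s_\nu,x\}$ is held by an adjacent leaf that prefers exactly $\mathrm{In}(o)$ to $o$. Each $\lambda$ has a leg of length two. Its inner agent holds $f_\lambda$ and ranks $f_\lambda\prec p_\lambda\prec g_\lambda\prec\mathrm{In}(g_\lambda)$. Its outer agent holds $g_\lambda$ and ranks $g_\lambda\prec p_\lambda$. Both rank all other objects below their initial ones.

From a leg, the center can only receive objects that started in that leg. To receive $f_\lambda$ it must give $p_\lambda$, because it prefers $g_\lambda$ and $\mathrm{In}(g_\lambda)$ to $f_\lambda$. To receive $g_\lambda$ it must give an object of $\mathrm{In}(g_\lambda)$. Before that, the inner agent must have obtained $g_\lambda$ for $p_\lambda$, and so it must have given $f_\lambda$ to the center. Thus the objects held by the center form a directed path that contains $g_\lambda$ only if it contains $f_\lambda$. Conversely, every such path from $s_0$ can be realized, by letting the two agents of leg $\lambda$ swap as soon as $f_\lambda$ has been taken.

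A path of this kind from $s_0$ to $x$ chooses one literal of each variable and then, in each clause, an occurrence of a chosen literal. So one exists if and only if the formula is satisfiable.
\end{proof}

\begin{theorem}\label{thm:hard}
\textsc{Object Reachability} is NP-complete in each of the following classes: spiders with three legs, brooms, and spiders with legs of length at most two. In particular, it is NP-complete in trees of maximum degree three and in caterpillars.
\end{theorem}

\section{\textsc{Object Reachability} in Trees}\label{sec:tree}
We now show that the three classes in Theorem~\ref{thm:hard} are the only obstructions.

\subsection{Trees with Few Internal Vertices}
The following extends the algorithm for stars in~\cite{GLW}.

\begin{lemma}\label{lem:few}
In trees with at most $b$ internal vertices, the problem can be solved in $n^{b+O(1)}$ time.
\end{lemma}
\begin{proof}
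Assume that $n\ge3$. A \emph{state} records the objects held by the internal agents. There are two kinds of transitions. The first is a swap between two internal agents. In the second, an internal agent $q$ that holds $a$ replaces it by $o_\ell$, where $\ell$ is an adjacent leaf with $o_\ell\succ_q a$ and $a\succ_\ell o_\ell$.

A leaf swaps at most once, by Observation~\ref{ob}. No walk from the initial state uses the same leaf $\ell$ twice, because after the first use $q$ always holds an object at least as good as $o_\ell$. So these walks correspond exactly to the sequences of swaps. It suffices to search the at most $n^b$ states for a transition that gives $x$ to $k$.
\end{proof}

\subsection{Trees Close to a Path}
Given an assignment $\sigma$ in a tree, the \emph{track} of an object is the path from its initial agent to its \emph{destination} under $\sigma$. The object is a \emph{visitor} of each agent on its track. Each edge is crossed by equally many tracks in the two directions. The proof of the next lemma follows the greedy algorithm of~\cite{GLW} for reaching a given assignment.

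\begin{lemma}\label{lem:char}
An assignment $\sigma$ in a tree is reachable if and only if the following hold for all adjacent agents $u$ and $v$.
\begin{enumerate}
\item[(i)] Agents $u$ and $v$ rank the objects that cross from $u$ to $v$ in the same order.
\item[(ii)] If $a$ is the $s$th best object crossing from $u$ to $v$, and $a'$ is the $s$th best object crossing from $v$ to $u$, then $a'\succ_u a$ and $a\succ_v a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a sequence of swaps, of two objects that cross from $u$ to $v$, the later one is better for both agents. So (i) holds, and the objects in (ii) are exchanged in the $s$th last swap on the edge.

For sufficiency we use induction on the total length of the tracks. For an agent $u$, map each visitor $a$ that leaves $u$ to its partner $a'$ from (ii). This is a bijection from the visitors other than $\sigma(u)$ to the visitors other than $o_u$, and it maps each object to a better one. Hence $o_u$ is the worst visitor of $u$, and $\sigma(u)$ is the best.

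Let every agent $u$ with $\sigma(u)\ne o_u$ point to the next agent $v$ on the track of $o_u$. Then $v$ has at least two visitors, so $\sigma(v)\ne o_v$. Since the network is a tree, either $\sigma$ is the initial assignment or two agents $u$ and $v$ point to each other. In the latter case $o_u$ and $o_v$ are the worst objects crossing this edge in their directions, so they can be swapped by (ii). Both conditions persist after the swap.
\end{proof}

Suppose now that the tree has a path, the \emph{spine}, that misses at most $b$ vertices. Let $k'$ be the neighbor of $k$ in the direction of the initial holder of $x$. For $q\notin\{k,k'\}$, let $\pi(q)$ be the neighbor of $q$ in the direction of the edge $kk'$. Put $\pi(k)=k'$ and $\pi(k')=k$.

Consider a shortest sequence of swaps that gives $x$ to $k$. Call an agent \emph{active} if it takes part in a swap, and let $f(q)$ be the object that an active agent $q$ gives away in its last swap.

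\begin{lemma}\label{lem:last}
The active agents form a subtree, and the last swap of each active agent $q$ is with $\pi(q)$. If $p=\pi(q)\notin\{k,k'\}$ has degree two in this subtree, then $f(p)=f(q)$.
\end{lemma}
\begin{proof}
The final swap is on the edge $kk'$. No other swap is the last swap of both its participants, since it could then be omitted. So, starting from an active agent $q\notin\{k,k'\}$ and repeatedly passing to the partner in the last swap, we meet agents with later and later last swaps until we reach $k$ or $k'$. These agents form a simple path, whose first step must be to $\pi(q)$. This proves the first claim.

After the last swap of $q$, agent $p$ holds $f(q)$. It swaps at least once more, and only with $\pi(p)$. Two consecutive swaps of $p$ with the same neighbor would return an object. So $p$ swaps exactly once more, and $f(p)=f(q)$.
\end{proof}

\begin{lemma}\label{lem:near}
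In trees with a path that misses at most $b$ vertices, the problem can be solved in $n^{O(b+1)}$ time.
\end{lemma}
\begin{proof}
We guess some information about a shortest sequence and its final assignment $\sigma$, and find the rest by \textsc{2-Sat}.

\emph{Guesses.} First guess the active subtree, for which there are $O(2^bn^2)$ choices, and delete the other agents. The remaining tree again has a spine that misses at most $b$ vertices. It has at most $b+2$ leaves, so only $O(b+1)$ edges meet $k$, $k'$ or a vertex of degree at least three. By Lemma~\ref{lem:last} there are $n^{O(b+1)}$ possibilities for $f$. Guess $f$.

Call an object \emph{exceptional} if it starts or ends off the spine, and \emph{regular} otherwise. Regular tracks lie within the spine. Guess the at most $2b$ exceptional objects and their destinations.

Finally, consider each object $a$ that ends off the spine and uses a spine edge, and let $u\to v$ be the last spine edge on its track. Among the regular objects that cross from $u$ to $v$ and that $v$ prefers to $a$, let $a^+$ be the one that $v$ likes least. Guess $a^+$ and its destination, or guess that it does not exist. In total there are $n^{O(b+1)}$ guesses.

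\emph{Lists.} Give $x$ the single destination $k$, and give each guessed object its guessed destination. Discard the guess if these conflict. Any other object $a$ is regular. Its destination $d$ satisfies $a\succ_d f(d)$, while $f(p)\succeq_p a$ for every earlier agent $p$ on its track. This leaves at most one possible destination in each direction along the spine, and these form the list of $a$. From all lists, remove every destination $d$ that the track would not enter from $\pi(d)$.

\emph{Constraints.} We look for a choice from the lists such that:
\begin{enumerate}
\item[(C1)] different objects have different destinations;
\item[(C2)] for each agent $q$, the worst visitor is $o_q$, and an object with destination $q$ is the best visitor;
\item[(C3)] condition (i) of Lemma~\ref{lem:char} holds;
\item[(C4)] the guesses about the objects $a^+$ are correct;
\item[(C5)] condition (ii) of Lemma~\ref{lem:char} holds.
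\end{enumerate}
For the correct guess, $\sigma$ is such a choice. Conversely, any such choice is a reachable assignment that gives $x$ to $k$, by Lemma~\ref{lem:char}. Each violation of (C1)--(C4) is witnessed by at most two objects together with their destinations. As the lists have size at most two, these four constraints can be written as 2-clauses.

For an object $a$ that crosses from $u$ to $v$, let $s(a,uv)$ be the number of objects crossing from $u$ to $v$ that $v$ prefers to $a$. We claim that under (C1)--(C4) this number can be computed from the guess and the destination of $a$ alone. The contribution of the exceptional objects is known, and no other objects use edges off the spine. For a spine edge, let $\gamma(a,uv)$ be the contribution of the regular objects. There are three cases.
\begin{itemize}
\item If $a$ ends at $v$, then $\gamma(a,uv)=0$ by (C2).
\item Suppose that $a$ continues along the spine from $v$ to $w$. By (C3) and (C2), the objects counted by $\gamma(a,vw)$ are preferred to $a$ by $v$ and differ from $o_v$, so they come from $u$. The only further object that $\gamma(a,uv)$ can count is the one ending at $v$, and $v$ prefers it to $a$ by (C2). Hence $\gamma(a,uv)=\gamma(a,vw)+\delta$, where $\delta=1$ if $\pi(v)=u$ and no exceptional object ends at $v$, and $\delta=0$ otherwise.
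\item If $a$ leaves the spine at $v$, then by (C4) we have $\gamma(a,uv)=\gamma(a^+,uv)+1$, or $\gamma(a,uv)=0$ if $a^+$ does not exist. The value for the regular object $a^+$ is given by the first two cases.
\end{itemize}
This proves the claim. Compute $s$ by these rules for every list entry. Given (C1)--(C4), constraint (C5) says that two objects crossing an edge in opposite directions with equal computed values form a rational exchange on that edge. This too can be written as 2-clauses. So each guess is checked in polynomial time.
\end{proof}

\subsection{The Dichotomy}
Let $B_t$ be the broom with one leg of length $t$ and $t$ further legs of length one. Let $Y_t$ be the spider with three legs of length $t$, and let $Z_t$ be the spider with $t$ legs of length two. Note that every subtree of a tree is a contraction of it.

\begin{lemma}\label{lem:struct}
For every $t\ge2$ there is a number $b$ with the following property. A tree that cannot be contracted to $B_t$, $Y_t$ or $Z_t$ has at most $b$ internal vertices or has a path that misses at most $b$ vertices.
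\end{lemma}
\begin{proof}
Suppose first that the diameter is at most $2t$. No vertex has $t$ internal neighbors, since that would give a subtree $Z_t$. So the internal vertices form a tree whose degree and diameter are bounded in terms of $t$.

Otherwise, take a longest path $Q$ and an edge $e$ of it with at least $t$ edges of $Q$ on each side. If the tree had $2t$ leaves, then $t$ of them would lie on the same side of $e$. Contracting the internal vertices on that side, and keeping part of $Q$ on the other side, would give $B_t$. So there are fewer than $2t$ leaves.

Suppose that some vertex has distance at least $t$ from $Q$, and let $c$ be the vertex of $Q$ nearest to it. Since $Q$ is longest, it extends at least $t$ edges on both sides of $c$, which gives $Y_t$. So all leaves are at distance less than $t$ from $Q$, and $Q$ misses fewer than $2t^2$ vertices.
\end{proof}

Every tree in Theorem~\ref{thm:hard} is a contraction of $B_t$, $Y_t$ or $Z_t$ for large $t$, and each of these three sequences increases under contraction. So a contraction-closed class either contains one of the three classes of Theorem~\ref{thm:hard}, or it omits all of $B_t$, $Y_t$ and $Z_t$ for some $t$. In the second case Lemma~\ref{lem:struct} applies. Together with Lemmas~\ref{lem:few} and~\ref{lem:near}, this gives the classification.

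\begin{theorem}\label{thm:dich}
Let $\mathcal T$ be a class of trees closed under edge contraction. Suppose that there is a constant $b$ such that each tree in $\mathcal T$ has at most $b$ internal vertices or has a path that misses at most $b$ vertices. Then \textsc{Object Reachability} is polynomial-time solvable in $\mathcal T$. If there is no such constant, then it is NP-complete in $\mathcal T$.
\end{theorem}

\section{Conclusion and Discussion}\label{sec:con}
\textsc{Object Reachability} in paths can be solved in matrix multiplication time. A third leg of bounded length keeps the problem polynomial, while a third leg of unbounded length makes it NP-complete.

Our lower bound for paths is conditional. It does not exclude an $O(n^2)$-time algorithm outright, but shows that such an algorithm would detect simplicial vertices in quadratic time. We have a reduction from triangle detection only for the problem of listing all prices, and not for the decision problem.

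The exponents in Lemmas~\ref{lem:few} and~\ref{lem:near} grow with $b$, and we do not know whether either case is fixed-parameter tractable. It would also be interesting to extend Theorem~\ref{thm:dich} to minor-closed classes of graphs with cycles. Finally, our reductions do not settle the question of~\cite{GLW} on finding a Pareto efficient reachable assignment in a tree.

\end{document}
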